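\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, margin = 2.5cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\hb}{\tfrac{\beta}{2}}
\newcommand{\qb}{\tfrac{\beta}{4}}
\newcommand{\midand}{\quad \text{and} \quad}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}

\begin{document}

\title[The Lax equation of a van Diejen--Toda chain]
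{A short proof of the Lax equation for the $1$-parameter
van~Diejen--Toda chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pusztai found a $2n \times 2n$ Lax pair for an open relativistic Toda chain
with a boundary coupling at one end, and verified the Lax equation entry by
entry. We give a short, self-contained proof for the same pair of matrices.
It rests on a factorization of the Lax matrix in which the boundary coupling
enters through a second bidiagonal matrix, so that one elementary lemma
handles both the bulk and the boundary. The solution algorithm and the
involutivity of the spectral invariants follow in a few lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SECTION:Intro}
The relativistic Toda chains were introduced by Ruijsenaars \cite{R90}.
Suris \cite{S90} added integrable boundary terms to them, and van Diejen
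\cite{D94} enlarged these deformations to a family with nine couplings.
Boundary terms of this kind are usually studied by means of $2 \times 2$
matrices with a spectral parameter, following Sklyanin \cite{Sk}; see for
instance \cite{KT, IRST, LL}. A Lax pair of a different type, of size
$2n \times 2n$ and suited to an algebraic solution of the dynamics, was
obtained by Pusztai \cite{P20} for a $1$-parameter subfamily.

To describe this subfamily, fix $n \geq 3$, $\beta > 0$ and $\kappa \geq 0$.
Let $q_a, \theta_a$ $(1 \leq a \leq n)$ be canonical coordinates on
$\bR^{2n}$, with $\{q_a, \theta_b\} = \delta_{a, b}$. Put
\be\label{w}
    w_0 = 0, \quad
    w_a = \beta^2 e^{q_{a + 1} - q_a} \quad (1 \leq a < n), \quad
    w_n = \beta^2 e^{-2 q_n}, \quad
    \Delta = 1 + \kappa^2 w_n,
\ee
and let $\Delta_a = 1$ for $a < n$ and $\Delta_n = \Delta$. The Hamiltonian is
\be\label{H}
    H = \sum_{a = 1}^n \cosh(\beta \theta_a)
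            \sqrt{(1 + w_{a - 1}) (1 + w_a) \Delta_a}
        + \kappa w_n + \half \kappa w_{n - 1} w_n,
\ee
and we write $\dot{f} = \{f, H\}$. The main theorem of \cite{P20}
(Theorem 3.3 there) is the Lax equation $\dot{\cL} = [\cA, \cL]$ for two
explicit matrices, recalled in \eqref{pair} below. The original proof, the
only one we know of, first works out the equations of motion. It then
establishes two auxiliary matrix identities by splitting each into four
$n \times n$ blocks and checking the entries of all eight blocks.

Our aim is to derive the same equation without these verifications. The key
observation is that $\cL$ is conjugate to
\be\label{idea}
    M \sigma(M)^{-1}, \qquad M = U V,
\ee
where $\sigma$ is an involution, $V$ is lower bidiagonal and does not contain
$\kappa$, and $U$ is upper bidiagonal. Since $H = \half \tr(\cL)$,
differentiating \eqref{idea} gives Hamilton's equations directly in matrix
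form. One lemma on bidiagonal matrices, applied to $V$ and to $U$, turns them
into a Lax equation. Individual entries of the Lax pair are needed only to
recognize the trace as $2H$ and the resulting Lax partner as $\cA$.

Several ideas are borrowed. The use of Lax triads for bidiagonal factors is
due to Suris \cite{S91}. Our Lemma~\ref{LEMMA:bidiagonal} is an elementary form
of the known fact that bidiagonal matrices form Poisson submanifolds for the
standard Poisson--Lie structure, cf.\ \cite{S91, HKKR}. Products
$M \sigma(M)^{-1}$ go back to \cite{Sk}. The parity argument that yields Lax
equations for them is that of Schrader \cite[Section 6]{Sch}, whose general
scheme is the closest to our method. The relations of $\cL$ to $H$, to the
velocities and to the off-diagonal part of $\cA$ were found in
\cite[Lemma 4.1]{P20}, where they serve the solution algorithm; we reprove
them and use them for the Lax equation itself. What we add is the
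factorization \eqref{idea} and the diagonal correction \eqref{S}, which make
this scheme work in the coordinates of the chain. No result of the cited
papers is assumed.

Section~\ref{SECTION:Dynamics} sets up the variables. The Lax equation is
proved in Section~\ref{SECTION:Lax}, as Theorem~\ref{THEOREM:Lax}. In
Section~\ref{SECTION:Solution} we deduce the solution algorithm of \cite{P20},
and Section~\ref{SECTION:Discussion} records two by-products of the proof.

\section{The dynamics}\label{SECTION:Dynamics}
Throughout, $N = 2n$ and $\bar{j} = N + 1 - j$. Unless stated otherwise, $a$
runs over $1, \ldots, n$ and $j$ over $1, \ldots, N$. Terms containing the
factor $w_0$ are read as zero.

\subsection{Completeness}\label{SUBSECTION:Completeness}
Since $\kappa \geq 0$, formula \eqref{H} gives $\cosh(\beta \theta_a) \leq H$
and $|\dot{q}_a| \leq \beta H$. As $H$ is conserved, a trajectory stays in a
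compact set during any bounded time interval, so the flow is complete. This
is the argument of \cite{P20}; we need it only in
Section~\ref{SECTION:Solution}.

\subsection{Canonical variables}\label{SUBSECTION:Variables}
As in \cite{S90, P20}, set
\be\label{p}
    p_a = \theta_a
        + \frac{1}{2 \beta} \ln \frac{(1 + w_a) \Delta_a}{1 + w_{a - 1}}.
\ee
The coordinates $(q, p)$ are canonical, because the form
\[
    2 \beta \sum_a (p_a - \theta_a) \, \dd q_a
    = \sum_{a < n} \ln(1 + w_a) \, \dd (q_a - q_{a + 1})
        + \ln \big( (1 + w_n) \Delta \big) \, \dd q_n
\]
is closed. We extend \eqref{w} by $w_{N - j} = w_j$ and define
\be\label{x}
    x_a = e^{\beta p_a}, \qquad
    x_{\bar{a}} = \Delta_a e^{-\beta p_a}, \qquad
    h_j = x_j (1 + w_{j - 1}).
\ee
Note that $x_{n + 1} = x_n^{-1} \Delta$ and
$h_{\bar{a}} = x_{\bar{a}} (1 + w_a)$. The functions $h_a$ and $h_{\bar{a}}$
equal the $a$th square root in \eqref{H} multiplied by $e^{\beta \theta_a}$
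and $e^{-\beta \theta_a}$, respectively. Therefore
\be\label{H_in_h}
    2 H = \sum_j h_j + \kappa w_n (2 + w_{n - 1})
    \midand
    \dot{q}_a = \hb (h_a - h_{\bar{a}}).
\ee
From now on, partial derivatives refer to the independent variables
$(q, p, \kappa)$.

\section{Lax matrices}\label{SECTION:Lax}
After one lemma of linear algebra, we factorize the Lax matrix, find a Lax
triad for each factor, and multiply the triads together.

\subsection{Algebraic preliminaries}\label{SUBSECTION:Preliminaries}
All matrices are of size $N \times N$. We give the elementary matrix
$E_{i, j}$ the degree $j - i$ and write $C_k$ for the degree $k$ part of a
matrix $C$. Thus $C_0$ is the diagonal part, and $C_{>0}$, $C_{<0}$ are the
strictly upper and strictly lower triangular parts. Define
\be\label{r&sigma}
    r(C) = \half (C_{>0} - C_{<0}), \qquad
    \sigma(C) = \Omega C \Omega^{-1}, \qquad
    \Omega = \sum_a (E_{a, \bar{a}} - E_{\bar{a}, a}).
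\ee
With $\epsilon_j = 1$ for $j \leq n$ and $\epsilon_j = -1$ for $j > n$, we have
$\sigma(E_{i, j}) = \epsilon_i \epsilon_j E_{\bar{i}, \bar{j}}$. So $\sigma$ is
an involutive automorphism that preserves the trace and reverses degrees. Call
$C$ \emph{even} if $\sigma(C) = C$ and \emph{odd} if $\sigma(C) = -C$. If $C$
is odd, then $C_0$ is odd and $r(C)$ is even.

\begin{LEMMA}\label{LEMMA:bidiagonal}
If $F = F_k + F_{k + 1}$ and $C F = F C'$, then
\be\label{bidiagonal}
    r(C) F - F r(C')
    = \half (C_0 F_k - F_k C'_0) - \half (C_0 F_{k + 1} - F_{k + 1} C'_0).
\ee
\end{LEMMA}

\begin{proof}
Adding $\pm \half (C F - F C') = 0$, we can write the left-hand side in two
ways:
\[
    (C_{>0} + \half C_0) F - F (C'_{>0} + \half C'_0)
    = -(C_{<0} + \half C_0) F + F (C'_{<0} + \half C'_0).
\]
The first has no terms of degree below $k$ and gives the part of degree $k$.
The second has no terms of degree above $k + 1$ and gives the part of degree
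$k + 1$.
\end{proof}

\subsection{The Lax pair and its factorization}\label{SUBSECTION:Pair}
Introduce the odd diagonal matrices
\[
    Q = \sum_a q_a (E_{a, a} - E_{\bar{a}, \bar{a}}), \quad
    P = \sum_a p_a (E_{a, a} - E_{\bar{a}, \bar{a}}), \quad
    J = E_{n, n} - E_{n + 1, n + 1},
\]
together with
\[
    X = \diag(x_1, \ldots, x_N), \quad
    W = \sum_{j < N} \epsilon_j w_j^{1/2} E_{j + 1, j}, \quad
    Z = \kappa w_n^{1/2} E_{n, n + 1}.
\]
Observe that $\sigma(W) = -W^t$ and $\sigma(Z) = -Z^t$. In this notation the
Lax pair of \cite{P20} is
\be\label{pair}
    \cL = L \sigma(L)^{-1} g
    \midand
    \cA = D A D^{-1},
\ee
where
\be\label{D&L&g}
    D = e^{\beta P / 2} \Delta^{-J / 4}, \quad
    L = D (\one + W), \quad
    g = \one + (\Delta^{1/2} - 1) J^2 + Z + Z^t,
\ee
and the four blocks of $A$ listed there combine into
\be\label{A}
\begin{split}
    A = {} & \sum_a \phi_a (E_{a, a} + E_{\bar{a}, \bar{a}}) + \chi J
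            - \hb \big( W X + (1 + w_n) Z^t + W Z^t \big) \\
        & + \hb \big( \sigma(X) W^t + (1 + w_{n - 1}) Z - Z W^t \big),
\end{split}
\ee
with
\begin{align}
    \phi_a & = \qb \big( x_{a - 1}^{-1} w_{a - 1} + x_{a + 1} w_a
                - x_a - x_{\bar{a}}
                + \kappa w_{n - 1} w_n (\delta_{a, n - 1} + \delta_{a, n}) \big),
    \label{phi} \\
    \chi & = \hb \kappa w_n + \qb \kappa^2 w_n \Delta^{-1} (h_n + h_{\bar{n}}).
    \label{chi}
\end{align}

We shall work instead with $\Lambda = D^{-1} \cL D$ and the matrices
\be\label{U&V}
    U = (\one + Z) e^{\beta P / 2}, \qquad V = \one + W, \qquad M = U V.
\ee

\begin{LEMMA}\label{LEMMA:factorization}
We have $\Lambda = V \sigma(M)^{-1} U$ and $\tr(\Lambda) = 2 H$. Moreover,
\begin{gather}
    A_{<0} = -\hb \Lambda_{<0}, \qquad A_{>0} = -\hb (\Lambda^{-1})_{>0},
    \label{off_diagonal} \\
    (\Lambda + \Lambda^{-1})_0
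    = \diag(h_j + h_{\bar{j}})
        + \kappa w_n \big( (2 + w_{n - 1}) J^2 + w_{n - 1} J \big).
    \label{diagonal}
\end{gather}
\end{LEMMA}

\begin{proof}
The matrices $D g D$ and $U^t U$ are diagonal outside the central $2 \times 2$
block, and both equal $G = Z^t + X + Z$. Since $Z^2 = 0$, we have
$U^t = \sigma(U)^{-1}$. Put $\cC = V \sigma(V)^{-1}$. From
$\sigma(D) = D^{-1}$ we get
\[
    \Lambda = \cC D g D = \cC G = V \sigma(V)^{-1} \sigma(U)^{-1} U,
\]
which is the first claim. With $T = \one + W W^t = \diag(1 + w_{j - 1})$ we have
$\cC = (\one + W) (\one - W^t)^{-1} = W + T (\one - W^t)^{-1}$. As $\sigma$
inverts both $\cC$ and $G = \sigma(U)^{-1} U$,
\begin{align*}
    \Lambda & = (W + T + T W^t + \cdots) (Z^t + X + Z), \\
    \Lambda^{-1} & = (-Z + \sigma(X) - Z^t)
                    (-W^t + \sigma(T) - \sigma(T) W + \cdots),
\end{align*}
where the omitted terms have degree $\geq 2$ and $\leq -2$, respectively.
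Sorting by degree,
\begin{align*}
    \Lambda_{<0} & = W X + T Z^t + W Z^t,
        & \Lambda_0 & = T X + \Theta, \\
    (\Lambda^{-1})_{>0} & = -\sigma(X) W^t - Z \sigma(T) + Z W^t,
        & (\Lambda^{-1})_0 & = \sigma(T X) + \Theta,
\end{align*}
where
\[
    \Theta = T W^t Z^t + W Z = Z \sigma(T) W + Z^t W^t
    = \kappa w_n \big( (1 + w_{n - 1}) E_{n, n} + E_{n + 1, n + 1} \big).
\]
Since $T X = \diag(h_j)$, $T Z^t = (1 + w_n) Z^t$ and
$Z \sigma(T) = (1 + w_{n - 1}) Z$, the remaining claims follow from
\eqref{H_in_h} and \eqref{A}.
\end{proof}

\subsection{Lax triads}\label{SUBSECTION:Triads}
Define
\be\label{Y}
    Y = \hb (\Lambda - \Lambda^{-1}), \qquad
    Y' = V^{-1} Y V, \qquad
    Y'' = U Y U^{-1}.
\ee
Let $y, y', y''$ be the diagonal parts of these matrices, with entries
$y_j, y'_j, y''_j$. The involution $\sigma$ inverts both
\[
    \Lambda' = V^{-1} \Lambda V = \sigma(M)^{-1} M
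    \midand
    \Lambda'' = U \Lambda U^{-1} = M \sigma(M)^{-1},
\]
so $Y'$ and $Y''$ are odd. Conjugation by $U$ preserves the trace and all
diagonal entries outside the central $2 \times 2$ block. Hence
\be\label{mu}
    y'' - y = \mu J
\ee
for a scalar function $\mu$. In particular, $y$, $y'$ and $y''$ are all odd.

\begin{LEMMA}\label{LEMMA:Hamilton}
We have $\dot{Q} = y$, $\beta \dot{P} = y' + y'' - 2 y$ and
$\mu = \beta \kappa \, \partial_\kappa H$.
\end{LEMMA}

\begin{proof}
Let $\xi = \dd M \, M^{-1}$, so that
$\dd \Lambda'' = \xi \Lambda'' - \Lambda'' \sigma(\xi)$. Take the trace and
apply $\sigma$ inside its second term. Since $\tr(\Lambda'') = 2 H$, this gives
\be\label{dH}
    \beta \, \dd H = \tr(Y'' \, \dd M \, M^{-1}).
\ee
By \eqref{w}, the matrices $u = e^{Q / 2} (\one + Z) e^{-Q / 2}$ and
$v = e^{-Q / 2} V e^{Q / 2}$ do not depend on $(q, p)$. Differentiating
$M = e^{-Q / 2} u \, e^{Q + \beta P / 2} v \, e^{-Q / 2}$ at fixed $\kappa$,
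we get
\[
    \dd M = -\half \dd Q \, M + U (\dd Q + \hb \dd P) V - \half M \, \dd Q.
\]
Thus \eqref{dH} reads
\[
    \beta \, \dd H
    = \hb \tr(y \, \dd P) - \half \tr \big( (y' + y'' - 2 y) \, \dd Q \big).
\]
All matrices here are odd and diagonal, so each trace is twice the sum of its
first $n$ terms. Hamilton's equations now give the first two claims. For the
third, apply \eqref{dH} to the variation
$\kappa \, \partial_\kappa M = [E_{n, n}, U] V$; the result is
$\beta \kappa \, \partial_\kappa H = y''_n - y_n = \mu$.
\end{proof}

Next we introduce the partial sums $\tau_j = \sum_{i \leq j} (y'_i - y_i)$,
with $\tau_0 = 0$, and the matrices
\be\label{S}
    S = \diag(\tau_0, \ldots, \tau_{N - 1}), \qquad
    \Phi = \half (S + \sigma(S)).
\ee
As $y' - y$ is odd, $\tau_{N - j} = \tau_j$. Hence
$\sigma(S) = \diag(\tau_1, \ldots, \tau_N)$, and so
\be\label{S_rels}
    S W = W \sigma(S)
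    \midand
    \Phi - S = \sigma(S) - \Phi = \half (y' - y).
\ee
Finally, let
\be\label{K}
    K = r(Y) + S, \qquad K' = r(Y') + \Phi, \qquad K'' = r(Y'') + \Phi.
\ee
The matrices $K'$ and $K''$ are even, because $Y'$ and $Y''$ are odd.

\begin{PROPOSITION}\label{PROPOSITION:triads}
The bidiagonal factors obey the Lax triads
\be\label{triads}
    \dot{V} = K V - V K'
    \midand
    \dot{U} = K'' U - U K.
\ee
Consequently, $\dot{\Lambda} = [K, \Lambda]$.
\end{PROPOSITION}

\begin{proof}
Apply Lemma~\ref{LEMMA:bidiagonal} to $Y V = V Y'$, with $k = -1$. Together
with \eqref{S_rels} it gives
\[
    K V - V K'
    = \half (y W - W y') - \half (y - y') + (S - \Phi) + W (\sigma(S) - \Phi)
    = \half [y, W].
\]
This equals $\dot{V}$, since $V = e^{Q / 2} v \, e^{-Q / 2}$ and $\dot{Q} = y$.

Now apply Lemma~\ref{LEMMA:bidiagonal} to $Y'' U = U Y$, with $k = 0$. The two
central entries of $\Phi$ agree, so $\Phi$ commutes with $U$, and
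$\Phi U - U S = \half U (y' - y)$. Hence
\[
    K'' U - U K
    = \half (y' + y'' - 2 y) U_0 - \half (y'' U_1 - U_1 y')
    = \hb \dot{P} U_0 - \half (y''_n + y'_n) U_1,
\]
where we used $y'_{n + 1} = -y'_n$. This equals $\dot{U}$, since
$U_0 = e^{\beta P / 2}$ and
$U_1 = \kappa \beta e^{-q_n - \beta p_n / 2} E_{n, n + 1}$, while
$\dot{q}_n + \hb \dot{p}_n = \half (y'_n + y''_n)$ by
Lemma~\ref{LEMMA:Hamilton}.

By \eqref{triads}, $\dot{M} = K'' M - M K'$. As $K'$ and $K''$ are even,
$\sigma(M)$ satisfies the same equation, so the derivative of
$\sigma(M)^{-1}$ is $K' \sigma(M)^{-1} - \sigma(M)^{-1} K''$. In the derivative
of $\Lambda = V \sigma(M)^{-1} U$ the terms with $K'$ and $K''$ therefore
cancel, leaving $[K, \Lambda]$.
\end{proof}

\subsection{Lax equation}\label{SUBSECTION:Lax_equation}
Proposition~\ref{PROPOSITION:triads} is already a Lax representation of the
dynamics. It remains to match it with the explicit matrix \eqref{A}.

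\begin{THEOREM}[{\cite[Theorem 3.3]{P20}}]\label{THEOREM:Lax}
Along the flow of the Hamiltonian \eqref{H}, the matrices \eqref{pair} satisfy
\be\label{Lax}
    \dot{\cL} = [\cA, \cL].
\ee
\end{THEOREM}

\begin{proof}
Proposition~\ref{PROPOSITION:triads} gives
$\dot{\cL} = D [K + D^{-1} \dot{D}, \Lambda] D^{-1}$. It is therefore enough
to show that
\be\label{A&K}
    A = K + D^{-1} \dot{D} - \qb (\Lambda + \Lambda^{-1}).
\ee
Off the diagonal this is \eqref{off_diagonal}. By \eqref{mu},
Lemma~\ref{LEMMA:Hamilton} and \eqref{S_rels},
\[
    S + D^{-1} \dot{D}
    = S + \hb \dot{P} - \frac{\dot{\Delta}}{4 \Delta} J
    = \Phi + \Big( \frac{\mu}{2} - \frac{\dot{\Delta}}{4 \Delta} \Big) J.
\]
In view of \eqref{diagonal}, the odd and the even parts of the diagonal of
\eqref{A&K} are thus the identities
\begin{align}
    \chi & = \frac{\mu}{2} - \frac{\dot{\Delta}}{4 \Delta}
            - \qb \kappa w_{n - 1} w_n,
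    \label{odd} \\
    \phi_a & = \half (\tau_{a - 1} + \tau_a)
            - \qb \big( h_a + h_{\bar{a}}
                + \kappa w_n (2 + w_{n - 1}) \delta_{a, n} \big).
    \label{even}
\end{align}
From Lemma~\ref{LEMMA:Hamilton} and \eqref{H_in_h} we obtain
\[
    \mu = \beta \kappa^2 w_n \Delta^{-1} h_{\bar{n}}
            + \hb \kappa w_n (2 + w_{n - 1}),
    \qquad
    \dot{\Delta} = -2 \kappa^2 w_n \dot{q}_n
        = -\beta \kappa^2 w_n (h_n - h_{\bar{n}}),
\]
which turns \eqref{odd} into the definition \eqref{chi}.

Since $y' - y = \beta \dot{P} - \mu J$, we also have
$\tau_a = \beta \nabla_a H$, where
\[
    \nabla_a = -(\partial_{q_1} + \cdots + \partial_{q_a}
                + \delta_{a, n} \kappa \, \partial_\kappa).
\]
This derivation annihilates $\Delta$, hence all $x_j$, and it annihilates
$w_c$ for $c \leq n$, $c \neq a$. Further, $\nabla_a w_a = w_a$ for $a < n$,
whereas $\nabla_n w_n = 2 w_n$ and $\nabla_n (\kappa w_n) = \kappa w_n$. So
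\eqref{H_in_h} yields
\be\label{tau}
    \tau_a = \hb w_a (x_{a + 1} + x_{\bar{a}})
        + \hb \kappa w_n \big( w_{n - 1} \delta_{a, n - 1}
                                + (2 + w_{n - 1}) \delta_{a, n} \big).
\ee
On inserting this into \eqref{even}, the terms $x_a w_{a - 1}$,
$x_{\bar{a}} w_a$ and $\kappa w_n (2 + w_{n - 1}) \delta_{a, n}$ cancel, and
the definition \eqref{phi} remains.
\end{proof}

\section{Solution algorithm}\label{SECTION:Solution}
The standard factorization argument for Toda systems (see \cite{Sy, R90}) now
applies to $\cY = \hb (\cL - \cL^{-1}) = D Y D^{-1}$.

\begin{THEOREM}[{\cite[Theorem 4.2]{P20}}]\label{THEOREM:Solution}
For every trajectory of $H$ there are smooth functions $l(t)$ and $u(t)$ on
$\bR$, with values in the unit lower and the unit upper triangular matrices,
respectively, such that $l(0) = u(0) = \one$ and
\be\label{LDU}
    e^{t \cY(0)} = l(t) \, e^{Q(t) - Q(0)} \, u(t) \qquad (t \in \bR).
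\ee
\end{THEOREM}

\begin{proof}
The trajectory is defined on $\bR$ by
subsection~\ref{SUBSECTION:Completeness}. By
Proposition~\ref{PROPOSITION:triads} we have $\dot{\cY} = [r(\cY) + s, \cY]$
with the diagonal matrix $s = S + D^{-1} \dot{D}$. Solve the linear equations
\[
    \dot{k}_\pm = \big( r(\cY) + s \pm \half \cY \big) k_\pm,
    \qquad k_\pm(0) = \one.
\]
Their coefficient matrices are upper and lower triangular, respectively, with
diagonal parts $s \pm \half \dot{Q}$ by Lemma~\ref{LEMMA:Hamilton}. So $k_+$ is
upper triangular, $k_-$ is lower triangular, both are invertible, and
$(k_-)_0^{-1} (k_+)_0 = e^{Q(t) - Q(0)}$. The Lax equation for $\cY$ shows that
$k_-^{-1} \cY k_-$ is constant, whence
\[
    \frac{\dd}{\dd t} (k_-^{-1} k_+) = k_-^{-1} \cY k_+
    = \cY(0) \, k_-^{-1} k_+.
\]
Thus $k_-^{-1} k_+ = e^{t \cY(0)}$, and we may take $l = k_-^{-1} (k_-)_0$ and
$u = (k_+)_0^{-1} k_+$.
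\end{proof}

In particular, $q_a(t) = q_a(0) + \ln(\pi_a(t) / \pi_{a - 1}(t))$, where
$\pi_a(t)$ is the $a$th leading principal minor of $e^{t \cY(0)}$ and
$\pi_0 = 1$. The rapidities are then determined by
$\dot{q}_a = \partial H / \partial \theta_a$, with $H$ in the form \eqref{H}.

\section{Discussion}\label{SECTION:Discussion}
We close with two by-products. The first is the involutivity of the spectral
invariants of $\cL$, which was left open in \cite[Section 5]{P20}. For
$m \geq 1$, make the replacements
\[
    H \mapsto H_m = \tfrac{1}{2 m} \tr(\cL^m), \qquad
    Y \mapsto \hb (\Lambda^m - \Lambda^{-m})
\]
in subsection~\ref{SUBSECTION:Triads}. The matrices $Y'$ and $Y''$ remain odd,
and \eqref{dH} still holds, because
$2 \, \dd H_m = \tr((\Lambda'')^{m - 1} \dd \Lambda'')$. Nothing else about $H$
or $Y$ is used in that subsection. Hence $\{\Lambda, H_m\}$ is a commutator
with $\Lambda$, and
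\[
    \{ \tr(\cL^k), \tr(\cL^m) \} = 0 \qquad (k, m \geq 1).
\]

The second is the triad of \cite[Theorem 3.1]{P20}, the most laborious step
of the original proof. From \eqref{triads} and \eqref{A&K} we get at once
\[
    \dot{L} = \cA L - L B,
    \qquad
    B = K' - \qb \big( \Lambda' + \sigma(\Lambda') \big).
\]
The matrix $B$ is even, so it is determined by $B_{<0} = -\hb \Lambda'_{<0}$
and its first $n$ diagonal entries. Sorting
$\Lambda' = (\one - W^t)^{-1} (Z^t + X + Z) (\one + W)$ by degree gives
\begin{align*}
    \Lambda'_{<0} & = X W + Z^t + Z^t W + W^t Z^t W, \\
    \Lambda'_0 & = X + W^t X W
        + \kappa w_n (2 E_{n, n} + w_{n - 1} E_{n - 1, n - 1}).
\end{align*}
With \eqref{tau}, the second line leads to
\[
    B_{a, a} = -\qb \big( x_a (1 - w_{a - 1}) + x_{\bar{a}} (1 - w_a)
                - 2 \kappa w_{n - 1} w_n \delta_{a, n} \big),
\]
so $B$ is exactly the matrix written down in \cite{P20}.

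In our proof the coupling $\kappa$ occupies a single entry of the factor $U$.
We do not know whether the remaining couplings of \cite{D94} can be
accommodated by further bidiagonal factors.

\end{document}
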